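\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\bQp}{\overline{\mathbb{Q}}_p}
\newcommand{\bk}{\overline{k}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\FI}{F\textnormal{-}\mathbf{I}}
\newcommand{\PhiI}{\Phi\textnormal{-}\mathbf{I}}
\newcommand{\FHom}{\mathscr{H}om}
\newcommand{\et}{\textnormal{\'et}}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rH}{H}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
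\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{secnumber}[theorem]{}
\numberwithin{equation}{theorem}

\title{Drinfeld's lemma for $F$-isocrystals via Dwork's operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Tannakian form of Drinfeld's lemma for overconvergent and convergent $F$-isocrystals, a theorem of Kedlaya and Xu. The main step is an estimate for Dwork's operator $\psi$ on a polydisc. The proof uses neither arithmetic $\mathscr{D}$-modules nor the original Drinfeld's lemma, and it allows singular varieties in the convergent case as well.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main theorem of Kedlaya and Xu \cite{KX}. We deduce its overconvergent and convergent cases from one fact about power series: if $\varphi$ is a partial Frobenius structure, then $1-\varphi$ has a left inverse up to operators of finite rank (in the convergent case, we check this where the slopes are constant).

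\begin{secnumber}\label{intro:setting}
Let $X_1,\dots,X_n$ be geometrically connected varieties over $k=\mathbb{F}_q$, let $X$ be their product, and fix $x=(x_i)\in X(\bk)$. The partial Frobenius $F_i\colon X\to X$ is the $q$-power Frobenius on the factor $X_i$ and the identity on the other factors. Consider finite \'etale covers $W\to X$ with commuting isomorphisms $W\simeq F_i^*W$ that compose to the relative Frobenius $F_{W/X}$. They form a Galois category $\mathcal{C}(X,\Phi)$, with group $\pi_1^{\et}(X,\Phi,x)$. The original Drinfeld's lemma \cite[Theorem~8.1.4]{lau} is the isomorphism
\begin{equation}\label{eq:original}
\pi_1^{\et}(X,\Phi,x)\xrightarrow{\sim}\prod_{i=1}^n\pi_1^{\et}(X_i,x_i).
\end{equation}
It underlies V.~Lafforgue's construction of $\ell$-adic Langlands parameters \cite{lafforgue}. The analogue for isocrystals was formulated in \cite{KedI,KX} with a view to $p$-adic parameters.
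\end{secnumber}

\begin{secnumber}
For a $k$-variety $Z$, let $\I(Z)$ denote the category of either overconvergent or convergent isocrystals on $Z$ with coefficients in $\bQp$, and let $\FI(Z)$ be the corresponding category of $F$-isocrystals. A \emph{$\Phi$-isocrystal} on $X$ is an object $\sE$ of $\I(X)$ with isomorphisms $\varphi_i\colon F_i^*\sE\xrightarrow{\sim}\sE$ satisfying $\varphi_i\circ F_i^*\varphi_j=\varphi_j\circ F_j^*\varphi_i$. We write $\PhiI(X)$ for their category. The projection $p_i\colon X\to X_i$ gives a functor $p_i^*\colon\FI(X_i)\to\PhiI(X)$, with $\varphi_j=\id$ for $j\neq i$.

Let $\pi_1^{\Phi}(X)$ and $\pi_1^F(X_i)$ be the Tannakian groups of $\PhiI(X)$ and $\FI(X_i)$ at $x$ and $x_i$. The subquotients of the underlying isocrystals form full Tannakian subcategories of $\I(X)$ and $\I(X_i)$, whose groups we denote by $\pi_1^{\Phi,\geo}(X)$ and $\pi_1^{F,\geo}(X_i)$. In the overconvergent case, these subcategories are the categories $\mathbf{Isoc}^{\dagger\dagger}$ of \cite{KX}.
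\end{secnumber}

\begin{theorem}\label{t:main}
\textnormal{(i)} In both the overconvergent and the convergent case, the functors $p_i^*$ induce isomorphisms
\begin{equation}\label{eq:main}
\pi_1^{\Phi}(X)\xrightarrow{\sim}\prod_{i=1}^n\pi_1^F(X_i),\qquad
\pi_1^{\Phi,\geo}(X)\xrightarrow{\sim}\prod_{i=1}^n\pi_1^{F,\geo}(X_i).
\end{equation}

\textnormal{(ii)} If the $X_i$ are smooth, the first isomorphism induces \eqref{eq:original} on groups of connected components.
\end{theorem}

This contains \cite[Theorems 1.0.4, 2.2.4, 3.3.2, 3.5.1]{KX}, where the convergent case is stated for smooth $X_i$.

\begin{secnumber}
The paper is organized as follows.

For (i), it is enough to embed every $\Phi$-isocrystal into an external product. In \S\ref{s:formal}, we reduce this to a base change property on $\Aff^m\times\Aff^d$: the Frobenius-invariant horizontal sections on the fibers $\{x\}\times\Aff^d$ must form an isocrystal on $\Aff^m$.

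The overconvergent case is proved in \S\ref{s:overconv}. An invariant section on one fiber extends to every infinitesimal neighborhood of that fiber by its Taylor series. In coordinates, $\varphi v=v$ reads $v(s,t^q)=A(s,t)v(s,t)$, and implies $v=\psi(Av)$. Since $\psi$ divides degrees in $t$ by $q$, all these infinitesimal solutions come from a single finitely generated module over the base. The Artin--Rees lemma then produces a true solution.

In \S\ref{s:conv}, we apply the same argument to convergent $\Phi$-isocrystals with constant slopes, and then remove this hypothesis one factor at a time. Part (ii) is proved in \S\ref{ss:original}.
\end{secnumber}

\begin{secnumber}
Let us compare this with earlier work. In \cite{KX}, the overconvergent case rests on the six functors for arithmetic $\mathscr{D}$-modules, the extension, purity and cut-by-curves theorems of Kedlaya and Shiho, a theorem of D'Addezio--Esnault, and the exactness criterion of Esnault--Hai--Sun. The convergent case then uses \eqref{eq:original}, its analogue for open immersions, and the full faithfulness theorems for restriction functors. Kedlaya's paper \cite{KedI} treats irreducible objects on smooth schemes over more general base fields, which we do not consider; it also takes \eqref{eq:original} and full faithfulness as input.

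We invoke none of these results. For smooth $X_i$, the overconvergent case of (i) needs only the foundations of the theory and the existence of finite \'etale maps to affine space. The convergent case and (ii) add the classical theorems of Grothendieck, Katz and Crew on slopes. Singular varieties are handled by alterations and descent, as in \cite{KX}.

Several of the ideas are borrowed. Product formulas are deduced from base change in \cite{DTZ,KX}. The embedding into an external product appears in \cite[Corollary 3.5.6]{KX} as a consequence of the theorem, and we reverse this implication. The operator $\psi$ and its contracting property are due to Dwork \cite{Dwork}; it is used to prove finiteness in families in \cite[\S3.3]{KPX}. The Taylor operator in Lemma~\ref{l:lifting} is the one in \cite[\S8]{Katz}. The reduction to affine space is a technique of Kedlaya \cite{Ked05}. Applying the slope filtration and Crew's theorem to the composite of the $\varphi_i$ follows \cite{KedI,KX}.
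\end{secnumber}

\textbf{Notations}: We fix a finite extension $K$ of $\mathbb{Q}_p$ with residue field $k$, and an algebraic closure $\bQp$ of $K$ with residue field $\bk$. The letter $L$ denotes a finite extension of $K$ in $\bQp$, with residue field $k_L$ and uniformizer $\varpi$. We enlarge $L$ whenever needed, so that the objects at hand are defined over it. Varieties are separated $k$-schemes of finite type, and products are taken over $k$.

\section{Generalities on $\Phi$-isocrystals}\label{s:formal}

This section applies to both meanings of $\I$.

\subsection{Isocrystals of product type}

\begin{secnumber}\label{facts}
We use the following standard facts; see \cite{Ber96,LS07,Ogus} for the foundations.

(a) The category $\I(Z)$ is a rigid abelian tensor category, and pullbacks are exact tensor functors. An isocrystal on $Z/K$ with an action of $L$ is the same as an isocrystal on $Z_{k_L}/L$, so pullback makes sense for morphisms defined over $\bk$. In particular, each $z\in Z(\bk)$ gives an exact functor $\sE\mapsto\sE_z$ to $\bQp$-vector spaces. The dimension of $\sE_z$ is constant on each connected component of $Z_{\bk}$. Hence a morphism is zero, injective or surjective as soon as it is so at one point of each component.

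(b) Let $f\colon Z'\to Z$ be a proper surjection, or the disjoint union of a finite Zariski covering. Then a morphism $f^*\sE_1\to f^*\sE_2$ whose two pullbacks to $Z'\times_ZZ'$ agree comes from a unique morphism $\sE_1\to\sE_2$. For proper $f$, see \cite[Theorem 4.6]{Ogus} and \cite[Theorem 5.1]{Lazda}.

(c) A finite \'etale morphism $f$ of smooth varieties has a direct image functor $f_*$ that commutes with base change, and $\sE$ is naturally a direct summand of $f^*f_*\sE$.

(d) Every variety admits a proper surjection from a smooth variety \cite[Theorem 4.1]{dJ}. An affine variety with an \'etale morphism to $\Aff^d$ has a finite \'etale morphism to $\Aff^d$ \cite[\S5]{Ach}; see also \cite{Ked05}.
\end{secnumber}

We say that an object of $\PhiI(X)$ is \emph{of product type} if it is a subobject of $\sE_1\boxtimes\cdots\boxtimes\sE_n:=\bigotimes_i p_i^*\sE_i$ for some $\sE_i\in\FI(X_i)$. This property is stable under finite direct sums. Most of the paper is devoted to the following statement.

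\begin{theorem}\label{t:product}
For arbitrary $k$-varieties $X_1,\dots,X_n$, every object of $\PhiI(\prod X_i)$ is of product type.
\end{theorem}

\begin{secnumber}
\textit{Proof of Theorem \ref{t:main}(i), assuming Theorem \ref{t:product}.}
Let $\theta\colon G\to\prod G_i$ be either homomorphism in \eqref{eq:main}. By Theorem~\ref{t:product}, every representation of $G$ is a subquotient of the restriction of a representation of $\prod G_i$. So $\theta$ is a closed immersion \cite[Proposition 2.21]{DM}.

Let $e_i\colon X_{i,\bk}\to X_{\bk}$ be the $i$-th slice through $x$. It intertwines the Frobenius of $X_i$ with $F_i$. Pulling back along $e_i$ and forgetting $\varphi_j$ for $j\ne i$ therefore defines a homomorphism $e_i^\circ\colon G_i\to G$. The functor $e_i^*p_i^*$ is the identity, and $e_i^*p_j^*$ takes values in trivial objects for $j\neq i$. Thus $\theta\circ e_i^\circ$ is the inclusion of the $i$-th factor, and the morphism of schemes $(g_i)\mapsto e_1^\circ(g_1)\cdots e_n^\circ(g_n)$ is a section of $\theta$. A closed immersion with a section is an isomorphism. \hfill\qed
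\end{secnumber}

\subsection{Pushforwards and reduction to affine spaces}

Let $S,Y$ be arbitrary $k$-varieties. On $S\times Y$ we use the indices $S,Y$ in place of $1,2$. For $\sG\in\FI(Y)$, put $\rH(\sG):=\Hom_{\FI(Y)}(\sO,\sG)$. This space is finite-dimensional by \ref{facts}(a).

\begin{defn}
Let $\sE\in\PhiI(S\times Y)$. For $x\in S(\bk)$, let $\sE_x\in\FI(Y)$ be the restriction of $(\sE,\varphi_Y)$ to $\{x\}\times Y$. A \emph{pushforward} of $\sE$ is an object $\sN$ of $\I(S)$, with a morphism $u\colon p_S^*\sN\to\sE$ compatible with $\varphi_Y$, such that
\[
u_x\colon\sN_x\to\rH(\sE_x)
\]
is bijective for every $x\in S(\bk)$. Note that $\varphi_S$ plays no role in this definition.
\end{defn}

\begin{lemma}\label{l:formal}
\textnormal{(i)} A pushforward is unique up to unique isomorphism.

\textnormal{(ii)} If $\sE\subset\sE'$ and $\sE'$ has a pushforward, then so does $\sE$.

\textnormal{(iii)} Let $f\colon Y'\to Y$ be as in \ref{facts}\textnormal{(b)}. If $\sE':=(\id\times f)^*\sE$ has a pushforward, then so does $\sE$.
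\end{lemma}

\begin{proof}
Let $\delta$ be a morphism of isocrystals on $S\times Y$ with source $p_S^*\sN'$. Choose a point $y$ in each component of $Y_{\bk}$, and let $\sN(\delta)\subset\sN'$ be the intersection of the kernels of the $\delta|_{S\times\{y\}}$. By \ref{facts}(a), $\delta$ vanishes on $p_S^*\sN(\delta)$, and $\sN(\delta)_x$ consists of those $v\in\sN'_x$ for which the section $\delta(v)$ on $\{x\}\times Y$ is zero.

(i) Given two pushforwards $(\sN_1,u_1)$ and $(\sN_2,u_2)$, take $\delta=(u_1,-u_2)$ on $p_S^*(\sN_1\oplus\sN_2)$. On fibers we see that $\sN(\delta)$ is the graph of an isomorphism, and that this is the only isomorphism compatible with $u_1,u_2$.

(ii) Let $(\sN',u')$ be a pushforward of $\sE'$ and let $\delta$ be the composite $p_S^*\sN'\to\sE'/\sE$. Then $u'$ maps $p_S^*\sN(\delta)$ into $\sE$, and identifies $\sN(\delta)_x$ with $\rH(\sE_x)$.

(iii) Let $(\sN',u')$ be a pushforward of $\sE'$ and let $\delta$ be the difference of the two pullbacks of $u'$ to $S\times(Y'\times_YY')$. By \ref{facts}(b) for $\id\times f$, the restriction of $u'$ descends to a morphism $p_S^*\sN(\delta)\to\sE$ compatible with $\varphi_Y$. By \ref{facts}(b) for $f$, it identifies $\sN(\delta)_x$ with $\rH(\sE_x)$.
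\end{proof}

\begin{lemma}\label{l:criterion}
Let $\Sigma\subset S(\bk)$ be a finite set meeting every component of $S_{\bk}$. For $\sE\in\PhiI(S\times Y)$, the following are equivalent:
\begin{itemize}
\item[(a)] $\sE$ is of product type;
\item[(b)] $\FHom(p_Y^*\sG,\sE)$ has a pushforward for every $\sG\in\FI(Y)$;
\item[(c)] $\FHom(p_Y^*\sG,\sE)$ has a pushforward for $\sG=\bigoplus_{x\in\Sigma}\sE_x$.
\end{itemize}
\end{lemma}

\begin{proof}
An external product $\sE_1\boxtimes\sE_2$ has the pushforward $\sE_1\otimes\rH(\sE_2)$. So (a) implies (b) by Lemma~\ref{l:formal}(ii), and (b) implies (c).

Assume (c), and let $(\sN,u)$ be the pushforward. By means of $\varphi_S$, the Frobenius pullback of $\sN$ is a pushforward of the same object. Lemma~\ref{l:formal}(i) thus gives $\sN$ a Frobenius structure compatible with $u$, and $u$ becomes a morphism of $\Phi$-isocrystals
\begin{equation}\label{eq:evaluation}
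\sN\boxtimes\sG\to\sE.
\end{equation}
On $\{x\}\times Y$ this is the evaluation map $\Hom_{\FI(Y)}(\sG,\sE_x)\otimes\sG\to\sE_x$, which is surjective for $x\in\Sigma$. Hence \eqref{eq:evaluation} is surjective, and the dual $\sE^\vee$ satisfies (a). Then $\sE^\vee$ satisfies (c), and the same argument shows that $\sE$ satisfies (a).
\end{proof}

\begin{prop}\label{p:reduction}
It suffices to prove Theorem \ref{t:product} for a product $\Aff^m\times\Aff^d$ of two affine spaces.
\end{prop}

\begin{proof}
Suppose first that the theorem holds for $n=2$. For $n>2$, put $S=X_1\times\cdots\times X_{n-1}$ and $Y=X_n$, and let $\varphi_S$ be the composite of $\varphi_1,\dots,\varphi_{n-1}$. Each $\sE\in\PhiI(X)$ then admits a surjection \eqref{eq:evaluation}. By Lemma~\ref{l:formal}(i), the $\varphi_i$ with $i<n$ induce commuting partial Frobenius structures on $\sN$, compatible with this surjection. By induction, $\sN^\vee$ is of product type, and hence so is $\sE^\vee$. As $\sE$ is arbitrary, we are reduced to $n=2$.

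By Lemmas \ref{l:formal}(iii) and \ref{l:criterion}, we may replace $Y$ by any $Y'$ as in \ref{facts}(b). Being of product type is symmetric in the two factors, so we may do the same with $S$. Using \ref{facts}(d) and treating the components separately, we may assume that there are finite \'etale maps $S\to\Aff^m$ and $Y\to\Aff^d$. Let $f$ be their product. It forms a cartesian square with each partial Frobenius, because the relative Frobenius of an \'etale morphism is an isomorphism. By \ref{facts}(c), $f_*\sE$ is a $\Phi$-isocrystal. If it is of product type, then so is $\sE\subset f^*f_*\sE$.
\end{proof}

\section{Drinfeld's lemma for overconvergent $F$-isocrystals}\label{s:overconv}

The lemmas of this section are stated so as to serve in the convergent case too.

\subsection{Base change for Fredholm operators}

\begin{secnumber}\label{rings}
Let $s=(s_1,\dots,s_m)$, and let $B$ be one of the noetherian domains $L\langle s\rangle^\dagger$, $L\langle s\rangle$ or $L\langle s,1/h\rangle$, where $h\in\sO_K[s]$ has nonzero reduction. Isocrystals with coefficients in $L$ (overconvergent on $\Aff^m$, convergent on $\Aff^m$, or convergent on $\{h\neq0\}$, respectively) are finite $B$-modules with an integrable connection whose Taylor series satisfy a convergence condition. Every finite $B$-module with a connection is projective. So a submodule of an isocrystal that is stable under the connection is a direct summand as a module. It therefore inherits the convergence condition and is a subisocrystal.

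A $B$-linear map has \emph{finite rank} if its image is finitely generated. Such maps form a two-sided ideal. We call a $B$-linear map $T\colon P\to P'$ \emph{left Fredholm} if there is a $B$-linear map $Q\colon P'\to P$ such that $1-QT$ has finite rank. No topology is involved in this definition.
\end{secnumber}

\begin{lemma}\label{l:lifting}
Let $P,P'$ be $B$-modules with commuting derivations $\partial_1,\dots,\partial_m$ over $\partial/\partial s_1,\dots,\partial/\partial s_m$. Let $T\colon P\to P'$ be a left Fredholm map commuting with the $\partial_i$. Assume that the $B$-module $P'$ embeds into a product of copies of $B$. Then for every maximal ideal $\fm=(s_1-a_1,\dots,s_m-a_m)$ with $a_i\in\sO_L$, the map
\[
\Ker T\to\Ker(T\colon P/\fm P\to P'/\fm P')
\]
is surjective.
\end{lemma}

\begin{proof}
Let $w\in P$ satisfy $Tw\in\fm P'$. The truncated Taylor operators
\[
\Pi_j:=\sum_{|\beta|<j}\frac{(a-s)^\beta}{\beta!}\,\partial^\beta
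\]
commute with $T$. By the Leibniz rule, $\Pi_j\circ(s_i-a_i)=(s_i-a_i)(\Pi_j-\Pi_{j-1})$ for $j\geq 1$, so $\Pi_j(\fm P')\subset\fm^jP'$. Hence $T\Pi_jw\in\fm^jP'$.

Let $P_0$ be the finitely generated image of $1-QT$, and put $w_j:=(1-QT)\Pi_jw\in P_0$. Then $w_j\equiv\Pi_jw$ modulo $\fm^jP$, so
\[
w_j\equiv w\pmod{\fm P},\qquad Tw_j\in T(P_0)\cap\fm^jP'.
\]
Since $T(P_0)$ is finitely generated and $B$ is a domain, finitely many coordinates give a map $P'\to B^e$ that is injective on $T(P_0)$. The Artin--Rees lemma in $B^e$ shows that $T(P_0)\cap\fm^jP'\subset\fm T(P_0)$ for large $j$. For such $j$, write $Tw_j=Tw'$ with $w'\in\fm P_0$. Then $w_j-w'$ lies in $\Ker T$ and is congruent to $w$.
\end{proof}

\begin{secnumber}
For the rest of this section, let $S=\Aff^m$ and $Y=\Aff^d$, with coordinates $s$ and $t$. Put
\[
(B,R):=(L\langle s\rangle^\dagger,L\langle s,t\rangle^\dagger)\quad\text{or}\quad(L\langle s\rangle,L\langle s,t\rangle)
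\]
in the overconvergent or the convergent case, respectively. We lift $F_Y$ to the $B$-linear endomorphism $\sigma\colon t_j\mapsto t_j^q$ of $R$.

A \emph{$\varphi$-module} is a finite projective $R$-module $M$ with an isomorphism $\varphi^{\lin}\colon\sigma^*M\to M$. The map $\varphi(v):=\varphi^{\lin}(1\otimes v)$ is a $B$-linear endomorphism of $M$. For $\sE\in\PhiI(S\times Y)$, the pair $(\sE,\varphi_Y)$ defines a $\varphi$-module. It carries derivations $\partial_{s_i},\partial_{t_j}$, and $\varphi$ commutes with the $\partial_{s_i}$ because $\sigma$ fixes $s$.
\end{secnumber}

\begin{prop}\label{p:pushforward}
Let $M$ be the $\varphi$-module of $\sE\in\PhiI(S\times Y)$. If $1-\varphi$ is left Fredholm on $M$, then $\sE$ has a pushforward.
\end{prop}

\begin{proof}
The $B$-linear map
\[
T:=(1-\varphi,\partial_{t_1},\dots,\partial_{t_d})\colon M\to M^{d+1}
\]
commutes with the $\partial_{s_i}$, and is left Fredholm because its first component is. Put $N:=\Ker T$. The operator $\sum t_j\partial_{t_j}$ kills $N$ and acts on $(t)^eM/(t)^{e+1}M$ as multiplication by $e$. Since $\bigcap_e(t)^eM=0$, it follows that $N$ injects into $M/(t)M$. By \ref{rings}, $N$ defines a subisocrystal $\sN$ of $\sE|_{S\times\{0\}}$.

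The inclusion $N\subset M$ gives a morphism $u\colon p_S^*\sN\to\sE$ compatible with $\varphi_Y$. For $x\in S(\bk)$, the map $u_x$ is injective, since $\sN_x\to\sE_{(x,0)}$ is. To prove surjectivity, enlarge $L$ so that $x$ lifts to $a\in\sO_L^m$; this commutes with forming $N$. With $\fm=(s-a)$, we have $\rH(\sE_x)=\Ker(T\bmod\fm)\otimes_L\bQp$. Expansion in $t$ embeds $R$, and hence $M^{d+1}$, into a product of copies of $B$. So Lemma~\ref{l:lifting} applies.
\end{proof}

\subsection{Dwork's operator}

\begin{prop}\label{p:dwork}
Let $M$ be a $\varphi$-module. Then $1-\varphi$ is left Fredholm in each of the following cases.

\textnormal{(i)} $R=L\langle s,t\rangle^\dagger$.

\textnormal{(ii)} $R=L\langle s,t\rangle$, and $M=M^\circ[1/p]$ for a finite projective $\sO_L\langle s,t\rangle$-module $M^\circ$ with $M^\circ\subset\varphi^{\lin}(\sigma^*M^\circ)$.
\end{prop}

\begin{proof}
Define the $B$-linear operator $\psi$ on $R$ by
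\[
\psi\Bigl(\sum_\alpha b_\alpha t^\alpha\Bigr):=\sum_\alpha b_{q\alpha}t^\alpha\qquad(b_\alpha\in B),
\]
so that $\psi\sigma=1$. Choose $R$-linear maps $\iota\colon M\to R^r$ and $\kappa\colon R^r\to M$ with $\kappa\iota=1$, and consider the $r\times r$ matrix $A:=\sigma^*(\iota)\circ(\varphi^{\lin})^{-1}\circ\kappa$. In case (ii), we take $\iota,\kappa$ to come from $M^\circ$, so that $A$ has entries in $\sO_L\langle s,t\rangle$. We have $A\iota\varphi=\sigma\iota$, and therefore
\[
\psi A\iota\,(\varphi-1)=(1-\psi A)\,\iota.
\]
For an integer $D$, let $\tau$ be the operator that deletes all terms of total degree $\le D$ in $t$, and put $\Theta:=\tau\psi A$. Then $\psi A-\Theta$ has finite rank. It suffices to show that $1-\Theta$ is bijective on $R^r$ for large $D$, since we may then take $Q:=-\kappa(1-\Theta)^{-1}\psi A\iota$.

(i) Write $|\sum c_{\beta\alpha}s^\beta t^\alpha|_{\lambda,\mu}:=\sup|c_{\beta\alpha}|\lambda^{|\beta|}\mu^{|\alpha|}$. A series lies in $R$ if and only if this is finite for some $\lambda,\mu>1$. Fix $\rho>1$ with $C:=|A|_{\rho,\rho}<\infty$, and choose $D$ with $C\rho^{-D}<1$. For $1<\lambda,\mu\le\rho$, the definitions of $\psi$ and $\tau$ give
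\[
|\Theta v|_{\lambda,\mu^q}\le C|v|_{\lambda,\mu},\qquad
|\Theta v|_{\lambda,\rho}\le\rho^{-D}|\Theta v|_{\lambda,\rho^q}\le C\rho^{-D}|v|_{\lambda,\rho}.
\]
Given $v\in R^r$, choose such $\lambda,\mu$ with $|v|_{\lambda,\mu}<\infty$. By the first estimate, $|\Theta^jv|_{\lambda,\rho}$ is finite for large $j$. By the second, it then tends to $0$. Hence $\sum_{j\ge0}\Theta^jv$ converges in $R^r$, and this sum inverts $1-\Theta$.

(ii) Modulo $\varpi$, the entries of $A$ are polynomials. Let $D$ bound their degrees in $t$. If $v\in k_L[s,t]^r$ has degree $e$ in $t$, then $\psi Av$ has degree at most $(e+D)/q$. This is less than $e$ if $e>D$, and at most $D$ otherwise. So $v$ is killed by a power of $\Theta$. It follows that $\Theta^jv\to0$ $\varpi$-adically for every $v\in R^r$, and again $\sum_{j\ge0}\Theta^j$ inverts $1-\Theta$.
\end{proof}

\begin{secnumber}
\textit{Proof of Theorem \ref{t:product} in the overconvergent case.}
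By Propositions \ref{p:dwork}(i) and \ref{p:pushforward}, every $\Phi$-isocrystal on $\Aff^m\times\Aff^d$ has a pushforward. We conclude by Lemma~\ref{l:criterion} and Proposition~\ref{p:reduction}. \hfill\qed
\end{secnumber}

\section{Drinfeld's lemma for convergent $F$-isocrystals}\label{s:conv}

Isocrystals are convergent in this section, except in \S\ref{ss:original}, which treats both cases.

\subsection{The case of constant slopes}

\begin{secnumber}\label{slopes}
We recall three theorems on a convergent $F$-isocrystal over a smooth connected variety $Z$.

(a) (Grothendieck--Katz \cite[Theorem 3.12(a)]{Notes}) Its Newton polygon is upper semicontinuous. In particular, the locus where it equals the generic polygon is open.

(b) (Katz \cite[Corollary 4.2]{Notes}) If the polygon is constant, there is a unique filtration whose successive quotients are isoclinic of increasing slopes.

(c) (Katz--Crew \cite[Theorems 2.1, 2.2]{Crew}) Continuous $L$-representations $V$ of $\pi_1^{\et}(Z)$ are tensor equivalent to unit-root $F$-isocrystals with coefficients in $L$. On a smooth affine formal lift $\mathfrak{Z}$ of $Z$, a stable lattice $\Lambda\subset V$, viewed as a lisse sheaf, gives the finite projective lattice
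\[
\varprojlim_j\Gamma(Z_{\et},\Lambda/p^j\otimes_{\sO_K}\sO_{\mathfrak{Z}})
\]
in the corresponding module. These constructions commute with pullback.

The \emph{diagonal} Newton polygon of a $\Phi$-isocrystal is the polygon of the Frobenius structure obtained by composing the $\varphi_i$. For this structure, each $\varphi_i\colon F_i^*\sE\to\sE$ is an isomorphism of $F$-isocrystals.
\end{secnumber}

\begin{prop}\label{p:constant}
Let $\sE\in\PhiI(\Aff^m\times\Aff^d)$ have constant diagonal Newton polygon, and let $M$ be its $\varphi$-module. Then $1-\varphi$ is left Fredholm on $M$, for $L$ large enough.
\end{prop}

\begin{proof}
The conclusion is stable under extensions of $\varphi$-modules. Indeed, an extension splits over $R$, and this makes $1-\varphi$ block triangular. If $Q'$ and $Q''$ serve for the diagonal blocks, then $(Q'\oplus Q'')(1-\varphi)$ is a unipotent automorphism up to a map of finite rank.

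The diagonal slope filtration is unique, so the partial Frobenius structures preserve it. We may therefore assume that $\sE$ is isoclinic. After multiplying $\varphi_S$ by a scalar, which does not change $M$, we may assume that it is unit-root.

Let $V$ be the corresponding representation of $\pi_1^{\et}(\Aff^{m+d},0)$, let $\Gamma\subset\GL(V)$ be the compact image of this group, and let $\Lambda_0$ be a $\Gamma$-stable lattice. The universal homeomorphism $F_Y$ fixes the base point, so it induces an automorphism of the fundamental group. Hence $\varphi_Y$ corresponds to an element $g\in\GL(V)$ that normalizes $\Gamma$. The subspace
\[
V_0:=\{v\in V: g^jv\to0\text{ as }j\to+\infty\}
\]
is stable under $g$. It is also stable under $\Gamma$, because $g^j\gamma v\in\Gamma g^jv$ for $\gamma\in\Gamma$. The eigenvalues of $g$ on $V/V_0$ have absolute value $\ge1$. By the first paragraph, we are left with two cases.

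If $V=V_0$, then $g^j\Lambda_0\subset p\Lambda_0$ for some $j\ge1$. The lattice $M^\circ$ attached to $\Lambda_0$ satisfies $\varphi^j(M^\circ)\subset pM^\circ$. So $1-\varphi^j$ is bijective on $M$, and hence so is $1-\varphi$.

If all eigenvalues of $g$ have absolute value $\geq 1$, the powers of $g^{-1}$ are bounded. Then $\Lambda:=\sum_{j\ge0}g^{-j}\Lambda_0$ is a $\Gamma$-stable lattice with $\Lambda\subset g\Lambda$. The lattice $M^\circ$ attached to $\Lambda$ satisfies the hypothesis of Proposition~\ref{p:dwork}(ii).
\end{proof}

\begin{cor}\label{c:constant}
Let $S\subset\Aff^m$ and $Y\subset\Aff^d$ be nonempty principal open subsets. If $\sE\in\PhiI(S\times Y)$ has constant diagonal Newton polygon, then it is of product type.
\end{cor}

\begin{proof}
By \ref{facts}(d), $S$ and $Y$ are finite \'etale over affine spaces, and the direct image of $\sE$ still has constant polygon. As in the proof of Proposition~\ref{p:reduction}, we may thus assume that $S=\Aff^m$ and $Y=\Aff^d$.

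The map $e\colon(s,t)\mapsto(0,t)$ commutes with $F_S$ and $F_Y$. So $\FHom(e^*\sE,\sE)$ is a $\Phi$-isocrystal with constant diagonal polygon. It has a pushforward by Propositions \ref{p:constant} and \ref{p:pushforward}. Since $e^*\sE=p_Y^*\sE_0$ compatibly with $\varphi_Y$, this is condition (c) of Lemma~\ref{l:criterion} for $\Sigma=\{0\}$.
\end{proof}

\subsection{The general case}

\begin{lemma}\label{l:extension}
Let $S\subset\Aff^m$ and $Y'\subset Y=\Aff^d$ be nonempty principal open subsets, and let $\sE\in\PhiI(S\times Y)$. If $\sE':=\sE|_{S\times Y'}$ is of product type, then so is $\sE$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:criterion}, it suffices to show that an arbitrary $\sE$ has a pushforward whenever $\sE'$ has one.

Let $B$, $R=B\langle t\rangle$ and $R'$ be the rings attached to $S$, $S\times Y$ and $S\times Y'$. Extend the monomial basis of $k[t]$ to a basis of $\sO(Y')$ and lift it. This gives an orthonormal basis of $R'$ over $B$ containing one of $R$. Hence $R'/R$ embeds into a product of copies of $B$. The same is then true of $M'/M$, where $M$ and $M'=M\otimes_RR'$ are the modules of $\sE$ and $\sE'$.

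Let $N'$ be the module of a pushforward of $\sE'$. The composite
\[
T\colon N'\to M'\to M'/M
\]
commutes with the $\partial_{s_i}$. It is left Fredholm with $Q=0$, since $N'$ is finite over $B$. Its kernel $N$ is a subisocrystal of $N'$, and the map $N\to M$ defines a morphism $u\colon p_S^*\sN\to\sE$ compatible with $\varphi_Y$.

Let $\fm$ be the ideal of a lift of $x\in S(\bk)$. The map $u_x$ is injective because $\sN_x\subset\sN'_x=\rH(\sE'_x)$. The kernel of $T$ modulo $\fm$ consists of the invariant horizontal sections of $M'/\fm M'$ that lie in $M/\fm M$, so it spans $\rH(\sE_x)$. Thus $u_x$ is surjective by Lemma~\ref{l:lifting}.
\end{proof}

\begin{secnumber}
\textit{Proof of Theorem \ref{t:product} in the convergent case.}
By Proposition~\ref{p:reduction}, we may take $\sE\in\PhiI(\Aff^m\times\Aff^d)$. Let $J\subset k[s,t]$ be the radical ideal of the locus where the diagonal Newton polygon is not the generic one. It is nonzero by \ref{slopes}(a), and stable under $t\mapsto t^q$ because $F_Y^*\sE\simeq\sE$.

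Choose an element $\sum_{i=1}^eh_i(s)b_i(t)$ of $J$ with $h_1\neq0$ and with $b_1,\dots,b_e$ linearly independent over $k$. Then $\sum_ih_ib_i^{q^j}\in J$ for all $j\ge0$. The Moore determinant $\Delta:=\det(b_i^{q^{j-1}})_{1\le i,j\le e}$ is nonzero by linear independence, and $h_1\Delta\in J$ by Cramer's rule. So the polygon is constant on $S'\times Y'$, where $S':=\{h_1\neq0\}$ and $Y':=\{\Delta\neq0\}$.

By Corollary~\ref{c:constant}, $\sE$ is of product type on $S'\times Y'$. By Lemma~\ref{l:extension}, it is of product type on $S'\times\Aff^d$. The same lemma, with the two factors exchanged, shows that it is of product type on $\Aff^m\times\Aff^d$. \hfill\qed
\end{secnumber}

\subsection{Recovering the original Drinfeld's lemma}\label{ss:original}

An \emph{\'etale algebra} in a neutral Tannakian category over $\bQp$ is a commutative algebra object whose fiber is a finite product of copies of $\bQp$. If $G$ is the Tannakian group, \'etale algebras are anti-equivalent to finite continuous $\pi_0(G)$-sets. The following statement about a single variety is known (cf.\ \cite[Appendix B]{DK}); we include the argument.

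\begin{lemma}\label{l:etale}
Let $Z$ be smooth and geometrically connected. The functor sending $f\colon W\to Z$ to $f_*\sO_W$ is an anti-equivalence from finite \'etale covers of $Z$ to \'etale algebras in $\FI(Z)$. It is compatible with pullbacks and fiber functors.
\end{lemma}

\begin{proof}
The compatibilities follow from \ref{facts}(c). At a closed point, the linearized Frobenius of an \'etale algebra is an automorphism of a finite product of copies of $\bQp$, so it has finite order. Hence \'etale algebras are unit-root, and the convergent case follows from \ref{slopes}(c).

For the overconvergent case, it remains to see that passing from overconvergent to convergent \'etale algebras is fully faithful. As these categories are opposite to Galois categories, it is enough to check that connectedness is preserved. So let $\sA$ be an overconvergent \'etale algebra and $\epsilon$ an idempotent of the associated convergent algebra. We show that $\epsilon$ is overconvergent. This is local on $Z$, so we may view $\sA$ as a finite algebra over a dagger algebra, and hence as a dagger algebra itself, with $\epsilon$ in its completion. Choose $a\in\sA$ with $|a-\epsilon|<1$ in the spectral seminorm. Then $|a^2-a|<1$, and this remains true on an affinoid strict neighborhood. There, the loci $|a|<1$ and $|a-1|<1$ are complementary open and closed subsets, and the characteristic function of the second extends $\epsilon$.
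\end{proof}

\begin{secnumber}
\textit{Proof of Theorem \ref{t:main}(ii).}
An \'etale algebra in $\PhiI(X)$ is the same as an \'etale algebra $\sA$ in $\FI(X)$ with commuting isomorphisms $F_i^*\sA\simeq\sA$ that compose to its Frobenius structure. The Frobenius structure of $f_*\sO_W$ is induced by $F_{W/X}$. So Lemma~\ref{l:etale} identifies these algebras with the objects of $\mathcal{C}(X,\Phi)$, and we obtain
\[
\pi_0(\pi_1^{\Phi}(X))=\pi_1^{\et}(X,\Phi,x),\qquad
\pi_0(\pi_1^F(X_i))=\pi_1^{\et}(X_i,x_i),
\]
compatibly with the projections. Since $\pi_0$ commutes with finite products, applying it to the first isomorphism in \eqref{eq:main} gives \eqref{eq:original}. \hfill\qed
\end{secnumber}

\end{document}
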